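# Exact and Powerful Kernel-Based Change-Point Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel scan statistics respond to many kinds of distributional change, but they are calibrated by resampling or by approximations. Existing scans with a data-free null distribution are much less sensitive to small changes. We show that this trade-off is unnecessary. From any kernel matrix we construct two random paths that are exactly independent Brownian motions under the null hypothesis, for every sample size, dimension and distribution. One of them passes through the entire scan of the maximum mean discrepancy. This gives a scan with a known null law, together with closed-form $p$-values that are exactly uniform and independent. In high dimension, the new scan asymptotically makes the same decision as the permutation test of Song and Chen. For every positive definite kernel, under second moments alone, the closed-form test attains a detection rate that is optimal already for Gaussian data, including its iterated logarithm.

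**Index Terms.** Kernel methods; Permutation null distribution; Scan statistics; Distribution-free tests; Skorokhod embedding; High-dimensional data.

## I. Introduction

Sequences of images, networks and long feature vectors are routinely examined for changes, and a parametric model for them is rarely available. Let $y_1,\dots,y_n$, $n\ge4$, be independent observations in a measurable space. We test

$$H_0:\ y_1,\dots,y_n\ \text{have a common distribution}$$

against the single change-point alternative

$$H_1:\ y_i\sim F_0\ \text{for } i\le\tau,\qquad y_i\sim F_1\ \text{for } i>\tau,$$

and against the changed-interval alternative $H_2$, in which $F_0$ holds on an interval $(\tau_1,\tau_2]$ and $F_1$ holds elsewhere. The locations and the distributions $F_0\ne F_1$ are unknown.

Kernel methods for this problem [1], [2] build on the maximum mean discrepancy (MMD) [3]. Song and Chen [1] introduced the scan statistic $\mathrm{GKCP}(t)=Z_D^2(t)+Z_W^2(t)$. Here $Z_W$ is the standardized MMD, and $Z_D$ picks up the scale changes that MMD tends to miss in high dimension.

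### A. Existing calibrations and their limitations

Permutation calibration is exact, but it must be repeated for every data set and every window. A test at level $\alpha$ needs about $1/\alpha$ permutations or more, even when each permutation is made cheap [4].

Analytic approximations, in the tradition of [5], avoid resampling. Those in [1] are asymptotic, and they cover neither $Z_W$ nor GKCP. The fast tests of [1] therefore use reweighted versions of $Z_W$. In one experiment there, reweighting lowers the power from 0.88 to below 0.5. The resulting $p$-values are dependent, so their Simes combination [6] has only empirical support. Its validity is open even for two-sided Gaussian $p$-values [7].

For two samples, the cross-MMD [8] and the martingale MMD [9] modify the statistic to obtain a normal limit. Their levels are also asymptotic.

Exactly distribution-free tests can be built from matchings [10] and Hamiltonian paths. The recent path scan of Ghoshal, Dawn, Roy and Ghosh [11] has a null law that does not depend on the data. In a smooth parametric family, however, it needs a change of order $n^{-1/4}$, and its band variants recover only part of the gap to $n^{-1/2}$.

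### B. Our contribution

We construct randomized kernel tests that are exactly distribution-free and keep the power of kernel methods.

- **Exactness.** For every $n$ and every kernel matrix, the new versions of $Z_D$ and $Z_W$ are independent Gaussian processes with kernel-free covariances. The associated closed-form $p$-values are independent and uniform, so their Simes combination has exact size (Theorem 1).
- **No loss in high dimension.** When no eigenvalue dominates the centered kernel matrix, and under a kurtosis condition, the new scan agrees asymptotically with GKCP (Theorem 2).
- **Optimal rate in every dimension.** The closed-form test has a finite-sample power guarantee for every positive definite kernel and every level (Theorem 3). Its rate cannot be improved (Theorem 4).

To our knowledge, no earlier change-point test on general spaces combines a data-free null law with these power properties.

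Several ingredients are classical. They are the martingale structure of U-statistics [12], [13], Dubins' binary form of the Skorokhod embedding [14], and mixture martingales [15]. Testing exchangeability one observation at a time is the idea behind conformal martingales [16], and betting gives valid sequential kernel tests [17].

Two further steps are needed. We use an embedding whose duration is controlled at every possible outcome, so that it can be analyzed under the alternative. We also use a randomized signal that separates two dependent martingales without altering the MMD.

Section II defines the statistics, and Section III gives their null distributions. Section IV studies power, and Section V concludes. The proofs are in the Supplement.

## II. New scan statistics

In Sections II and III, $k$ is any symmetric real function. It may depend on the unordered sample, as it does with the median heuristic. Unless stated otherwise, $\mathsf{pr}$, $\mathsf E$ and $\mathsf{var}$ refer to a uniformly random ordering of the observed points and to any auxiliary randomization. A null law that is the same for all data sets under this distribution is also the law under $H_0$.

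### A. Two martingales behind GKCP

Let $k_{ij}=k(y_i,y_j)$, and let $\bar k$ be the average of $k_{ij}$ over $i\ne j$. The U-centering of [18] is

$$k_{ij}=\bar k+a_i+a_j+\tilde k_{ij}\quad(i\ne j),\qquad a_i=\frac{1}{n-2}\sum_{j\ne i}(k_{ij}-\bar k).$$

Set $\tilde k_{ii}=0$. The $a_i$ sum to zero, and so does each row of $\tilde K=(\tilde k_{ij})$. Thus $\tilde K$ is the residual after projecting the off-diagonal kernel matrix orthogonally onto the matrices $(b_i+b_j)_{i\ne j}$. Put

$$\varsigma^2=\frac1n\sum_i a_i^2,\qquad F^2=\sum_{i,j}\tilde k_{ij}^2,\qquad S_t=\sum_{i\le t}a_i,\qquad Q_t=\sum_{i,j>t}\tilde k_{ij}.$$

For $0\le t\le n-2$, define

$$L_t=\frac{nS_t}{n-t},\qquad M_t=\frac{(n-1)(n-2)\,Q_t}{(n-t)(n-t-1)}.$$

The unbiased statistic $\mathrm{MMD}_u^2(t)$ is the sum of the two within-segment averages of $k_{ij}$, minus twice the between-segment average. The statistic $\mathrm{GKCP}(t)$ is the squared Mahalanobis distance of the two within-segment averages from their permutation means.

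**Lemma 1.** *As the positions $1,2,\dots$ are revealed, $L_t$ and $M_t$ are martingales starting at zero, with variances*

$$u_t=\frac{n^2\varsigma^2}{n-1}\cdot\frac{t}{n-t},\qquad v_t=\frac{2(n-1)(n-2)F^2}{n(n-3)}\cdot\frac{t(t-1)}{(n-t)(n-t-1)}.$$

*For $2\le t\le n-2$, we have $M_t=t(t-1)\mathrm{MMD}_u^2(t)$. If $F,\varsigma>0$, then $\mathrm{GKCP}(t)=Z_D^2(t)+Z_W^2(t)$, where $Z_D(t)=L_t/\sqrt{u_t}$ and $Z_W(t)=M_t/\sqrt{v_t}$.*

The conditional laws of the increments are known. At step $t$, let $R=\{t,\dots,n\}$. For $j\in R$, let $d_j$ and $w_j$ be the increments of $L$ and $M$ that would result from placing $y_j$ at position $t$. Given the past, the observed pair $(d_t,w_t)$ is a uniform draw from these candidates. Write $\sigma_t^2$ for the average of $w_j^2$ over $R$.

### B. Embedding the martingales in Brownian paths

The first lemma turns one increment into a piece of path.

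**Lemma 2.** *Let $\nu$ be a finitely supported law with mean zero and variance $\sigma^2$. For each $x$ in its support, there is an explicit random continuous path $\Gamma(\nu,x)$ from $0$ to $x$, of duration $\zeta$, with two properties.*

1. *If $x\sim\nu$, the path has the law of a standard Brownian motion run up to a stopping time. Moreover, $\mathsf E\zeta=\sigma^2$ and $\mathsf E\zeta^2\le4\int x^4d\nu$.*
2. *For each fixed $x$, $\mathsf E(\zeta\mid x)\le x^2+9\sigma^2$.*

Either increment usually identifies the observation, so revealing one leaves no randomness for the other. The next lemma reveals a label for $d$ while keeping the conditional mean of $w$ at zero.

**Lemma 3.** *Let $J$ be uniform on a finite set. Let $w_J$ have mean zero and variance $\sigma^2$, and let $g_J\in\{1,\dots,G\}$ be a label. Put*

$$\mu=\sum_g\big\{\mathsf E(w_J;\,g_J=g)\big\}^+,\qquad \omega=\mathsf E\,w_J^+,\qquad \eta=\frac{\mu}{\mu+\omega},$$

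*with $\eta=0$ if $\mu=0$. An explicit randomized rule produces from $J$ a signal $\xi\in\{1,\dots,G\}$ such that*

$$\mathsf E(w_J\mid\xi)=0,\qquad \mathsf E(w_J^2\mid\xi)\le G\sigma^2,\qquad \mathsf{pr}(\xi\ne g_J)\le\eta+1/G.$$

Fix an integer $G\ge1$. If $F$ or $\varsigma$ is zero, replace it by one wherever it serves as a scale. Divide $[-\varsigma\sqrt G,\varsigma\sqrt G]$ into $G$ equal intervals. Let $g_j$ be the index of the interval nearest to $a_j$, taking the lower index in a tie.

We build two paths $B_D$ and $B_W$ by repeating three steps for $t=1,\dots,n-2$. All laws below are computed with $J$ uniform on $R$.

1. Apply the rule of Lemma 3 to the observed index $t$, obtaining $\xi_t$.
2. Put $\hat d_t=\mathsf E(d_J\mid\xi=\xi_t)$. Append $\Gamma(\nu,\hat d_t)$ to $B_D$, where $\nu$ is the law of $\mathsf E(d_J\mid\xi)$.
3. Append $\Gamma(\nu',w_t)$ to $B_W$, where $\nu'$ is the law of $w_J$ given $\xi=\xi_t$.

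Afterwards, continue both paths by independent Brownian motions. Let $U_t$ and $V_t$ be the durations of $B_D$ and $B_W$ after step $t$. For every data set,

$$B_W(V_t)=M_t. \tag{1}$$

### C. Scan statistics for the single change-point alternative

Read the paths at the permutation variances:

$$Z_D^*(t)=\frac{B_D(u_t)}{\sqrt{u_t}},\qquad Z_W^*(t)=\frac{B_W(v_t)}{\sqrt{v_t}},\qquad \mathrm{GKCP}^*(t)=Z_D^*(t)^2+Z_W^*(t)^2.$$

The new scan statistic is $\max_{n_0\le t\le n_1}\mathrm{GKCP}^*(t)$, where $2\le n_0\le n_1\le n-2$.

We also scan the whole paths, without trimming. Let $\pi_j=1/\{(j+1)(j+2)\}$, $\theta_j=2^{-j}n^2/F$ and $\vartheta_j=2^{-j}/\varsigma$. Define

$$\frac1{p_W}=\sup_{v\ge0}\sum_{j\ge0}\pi_j\,e^{\theta_jB_W(v)-\theta_j^2v/2},\qquad \frac1{p_D}=\sup_{u\ge0}\sum_{j\ge0}\pi_j\cosh\{\vartheta_jB_D(u)\}\,e^{-\vartheta_j^2u/2}. \tag{2}$$

Apart from simulating and scanning the paths, the construction takes $O(n^2\log n)$ operations when $G\le n$.

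### D. Scan statistics for the changed-interval alternative

Consider the windows $(jh,(j+3)h]\subset(0,n]$, with $j=0,1,\dots$ and $h=2,4,8,\dots$. There are at most $n$ of them. Compute $p_W$ from the observations in each window, and report the windows with $p_W\le\alpha/n$. This procedure applies to $H_2$ and to any number of change-points.

## III. Exact $p$-values and fast tests

### A. Distributions of the basic processes

**Theorem 1.** *For every $n\ge4$, every kernel matrix and every $G$, the paths $B_D$ and $B_W$ are independent standard Brownian motions under the permutation null. In particular:*

1. *$Z_D^*$ and $Z_W^*$ are independent centered Gaussian processes. For $s\le t$, their covariances are, respectively,*
$$\sqrt{\frac{s(n-t)}{t(n-s)}}\qquad\text{and}\qquad\sqrt{\frac{s(s-1)(n-t)(n-t-1)}{t(t-1)(n-s)(n-s-1)}}.$$
2. *$p_D$ and $p_W$ are independent and uniform on $(0,1)$.*

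The critical value of the $\mathrm{GKCP}^*$ scan therefore depends only on $n,n_0,n_1$ and $\alpha$. One table serves all kernels, dimensions and distributions.

### B. Fast tests

By Theorem 1, each of the following tests has size exactly $\alpha$, however small $\alpha$ is.

- Reject if $p_W\le\alpha$.
- Reject if $\min(p_D,p_W)\le\alpha/2$ or $\max(p_D,p_W)\le\alpha$. This is the Simes rule.

The same is true with the $p$-values of $\max_t|Z_D^*(t)|$ and $\max_tZ_W^*(t)$. No reweighting of $Z_W$ is involved.

**Remark 1.** Randomization can be removed if a conservative test is acceptable. Take $G=1$ and define

$$\frac1{\bar p_W}=\max_{0\le t\le n-2}\sum_{j\ge0}\pi_j\,e^{\theta_jM_t}\,\mathsf E\big(e^{-\theta_j^2V_t/2}\mid\text{data}\big).$$

Each segment in Lemma 2 is a three-dimensional Bessel process run from some $b$ to some $b'>b$. The conditional expectation is thus a finite product of factors $b'\sinh(\theta_jb)/\{b\sinh(\theta_jb')\}$. By optional stopping, the sum is a nonnegative martingale in $t$ with mean one. Ville's inequality gives $\mathsf{pr}(\bar p_W\le\alpha)\le\alpha$.

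### C. Agreement with the permutation test

Let $e=\|\tilde K\|_{\rm op}/F$ and $\rho_j^2=\sum_i\tilde k_{ij}^2$. The following conditions concern a sequence of kernel matrices with $F,\varsigma>0$. They play no part in Theorem 1.

**Condition 1.** $e\to0$.

**Condition 2.** The ratios $n\sum_j\rho_j^4/F^4$ and $\sum_ja_j^4/(n\varsigma^4)$ are bounded.

**Theorem 2.** *Fix $\epsilon\in(0,1/2)$, and let $n_0=\lceil\epsilon n\rceil$ and $n_1=n-n_0$. As $n\to\infty$, the following limits hold in permutation probability.*

1. *Under Condition 1, for any choice of $G$,*
$$\max_{n_0\le t\le n_1}|Z_W^*(t)-Z_W(t)|\to0.$$
2. *If Condition 2 also holds, $G\to\infty$ and $Ge\to0$, then*
$$\max_{n_0\le t\le n_1}|\mathrm{GKCP}^*(t)-\mathrm{GKCP}(t)|\to0.$$

**Corollary 1.** *Fix $\alpha\in(0,1)$. Suppose that the assumptions of part 2 hold in probability along a sequence of null distributions. Then the exact $\mathrm{GKCP}^*$ test and the permutation GKCP test disagree with probability tending to zero. This remains true under alternatives for which the law of the kernel matrix is contiguous to its null law.*

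**Remark 2.** For i.i.d. data and a nonrandom kernel, write the Hoeffding decomposition as $k(x,y)=k_0+k_1(x)+k_1(y)+k_2(x,y)$. Both conditions hold in probability if:

- $k_1$ and $k_2$ have bounded kurtosis;
- $n\,Ek_1^2/Ek_2^2\to\infty$;
- the operator norm of $k_2$ is negligible relative to its Hilbert–Schmidt norm.

An example is $N(0,I_d)$ data with $k(x,y)=-\|x-y\|^2/2$ and $d\to\infty$. In this example, contiguity holds for mean shifts $\delta$ with $\tau(n-\tau)\|\delta\|^2/n=O(\sqrt d)$.

## IV. Performance of the new tests

We now drop Conditions 1 and 2. Let $k(x,y)=\langle\phi(x),\phi(y)\rangle$ be a nonrandom positive definite kernel with a separable feature space. Assume only that $E\|\phi(y)\|^2<\infty$ under $F_0$ and $F_1$. Write $\mu_0,\mu_1$ for the means of $\phi(y)$, and $\Sigma_0,\Sigma_1$ for its covariance operators. Put

$$\delta=\mu_0-\mu_1,\quad \Delta=\|\delta\|,\quad \Sigma=\Sigma_0+\Sigma_1,\quad H=\|\Sigma\|_{\rm HS},\quad s^2=\frac{\langle\delta,\Sigma\delta\rangle}{\Delta^2},\quad m=\frac{\tau(n-\tau)}n.$$

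Thus $\Delta$ is the population MMD, and $s^2\le\|\Sigma\|_{\rm op}$ is the variance in the direction of the change. Probabilities in this section refer to the data and the randomization.

### A. Power against a single change-point

**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $\alpha,\beta\in(0,1)$ and*

$$\ell=\log(1/\alpha)+2\log(4\log_2n+2).$$

*Suppose that $H_1$ holds with $2\le\tau\le n-2$ and $\Delta>0$, and that*

$$m\Delta^2\ \ge\ \frac{CG}{\beta}\Big\{H\sqrt\ell+(s^2+\Delta^2)\ell\Big\}. \tag{3}$$

*Then $p_W\le\alpha$ with probability at least $1-\beta$. The same holds for $\bar p_W$, with $G=1$.*

The term $\Delta^2\ell$ only asks that each segment contain a multiple of $\ell$ observations. The dependence on $\alpha$ is that of a Gaussian quadratic form, although the kernel need not be bounded.

For a fixed bounded kernel, a fixed level and $\tau\asymp n$, the test detects $\Delta\asymp\sqrt{\log\log n/n}$. The Simes test inherits the guarantee with $\alpha/2$ in place of $\alpha$.

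The next theorem shows that the rate in (3) is unavoidable at a fixed level, even when $F_1$ is known. Its proof adapts the argument that Liu, Gao and Samworth [19] gave for Gaussian mean changes.

**Theorem 4.** *Consider either of two settings:*

- *Gaussian data with the linear kernel and any nonzero covariance $\Sigma_1$, which may vary with $n$;*
- *any fixed bounded kernel and any fixed $F_1$ with $\Sigma_1\ne0$.*

*For every sequence of level-$\alpha$ tests, there are alternatives with $\sqrt n\le\tau\le n/2$, $\Sigma_0\preceq2\Sigma_1$ and*

$$m\Delta^2\ge\tfrac16\Big\{\|\Sigma_1\|_{\rm HS}\sqrt{\log\log n}+\|\Sigma_1\|_{\rm op}\log\log n\Big\}$$

*under which the power is at most $\alpha+o(1)$.*

**Remark 3.** Let $F_0,F_1$ have bounded densities $f_0,f_1$ on $\mathbb R^d$, with $d$ fixed. Suppose that $f_0-f_1$ lies in a Sobolev ball of order $\kappa$. For the kernel $h^{-d}e^{-\pi\|x-y\|^2/h^2}$, Young's inequality and Plancherel's identity give

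$$s^2\le C,\qquad H\le Ch^{-d/2},\qquad \Delta^2\ge e^{-\pi}\|f_0-f_1\|_2^2-Ch^{2\kappa}.$$

Apply Bonferroni's rule over $h=2^{-i}$, $0\le i\le2\log_2n$. For fixed $\alpha$, this changes $\ell$ only by a constant factor. When $\tau\asymp n$, the resulting test detects

$$\|f_0-f_1\|_2\ge C\big(\sqrt{\log\log n}/n\big)^{2\kappa/(4\kappa+d)}.$$

This is the adaptive rate for two-sample testing [20], obtained here without knowing $\tau$ or $\kappa$.

### B. Power against changed intervals and multiple changes

**Corollary 2.** *Let the observations be independent, with any number of change-points. With probability at least $1-\alpha$, every window reported in Section II-D contains a change.*

*Let $\tau$ be a change-point with parameters $\Delta>0$, $H$ and $s$. Let $h$ be a power of two such that $\tau$ is at distance at least $2h$ from the other change-points and from $0$ and $n$. There is an absolute constant $C$ such that, if*

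$$h\ge\frac{CG}\beta\Big\{\frac{H}{\Delta^2}\sqrt{\log(n/\alpha)}+\Big(1+\frac{s^2}{\Delta^2}\Big)\log(n/\alpha)\Big\},$$

*then, with probability at least $1-\beta$, a reported window of length $3h$ contains $\tau$.*

## V. Discussion and conclusion

A kernel scan can have a null law that is free of the data without losing its detection rate. In the regime of Corollary 1, it loses no asymptotic power.

Theorems 2 and 3 concern different functionals of the same two paths, and their joint null law is also kernel-free. A single exact test can use both, with a small share of the level assigned to $p_W$.

Some limits should be noted.

- The exact tests are randomized. Theorem 2 shows when this has a vanishing effect, and Remark 1 gives a deterministic alternative.
- When a few eigenvalues dominate, the new tests differ from the permutation test. There we prove the optimal rate, but not the optimal constant.
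- Agreement for $Z_D$ needs $G\to\infty$, however slowly, and $G$ enters (3).
- We do not settle the validity of Simes' rule for the original fast tests of [1]. Our construction avoids the question by making the $p$-values independent.
- The results are theoretical, and no simulation study is reported.

## Supplement

### A. Proof of Lemma 1

Write $r=n-t$. Since the rows of $\tilde K$ sum to zero, $Q_t$ also equals $\sum_{i,j\le t}\tilde k_{ij}$, and $\sum_{i\le t<j}\tilde k_{ij}=-Q_t$. After subtracting $\bar k$, the two within-segment averages and the between-segment average are

$$\frac{2S_t}t+\frac{Q_t}{t(t-1)},\qquad -\frac{2S_t}r+\frac{Q_t}{r(r-1)},\qquad \frac{S_t}t-\frac{S_t}r-\frac{Q_t}{tr}.$$

The identity $r(r-1)+t(t-1)+2(t-1)(r-1)=(n-1)(n-2)$ now gives $M_t=t(t-1)\mathrm{MMD}_u^2(t)$.

Let $P_i$ be the probability that $i$ given points all occupy positions at most $t$. Expand the products according to their repeated indices and use the zero sums. This gives $\mathsf E(S_tQ_t)=0$, $\mathsf ES_t^2=tr\varsigma^2/(n-1)$ and

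$$\mathsf EQ_t^2=2F^2(P_2-2P_3+P_4)=\frac{2F^2\,t(t-1)r(r-1)}{n(n-1)(n-2)(n-3)}.$$

These yield $u_t$ and $v_t$. The two centered within-segment averages are an invertible linear image of the uncorrelated pair $(S_t,Q_t)$. This proves the formula for GKCP.

At step $t$, put $A=\{1,\dots,t-1\}$, $q=t-1$, $N=|R|=n-q$ and $h_j=\sum_{i\in A}\tilde k_{ij}$. From here on, a bar on $a$, $h$, $f$ or $w$ denotes an average over $R$.

We have $L_{t-1}=-n\bar a$ and $Q_{t-1}=-N\bar h$. Placing $y_j$ at position $t$ adds $2h_j$ to $Q$. Hence

$$d_j=\frac{n(a_j-\bar a)}{N-1},\qquad w_j=c_t(h_j-\bar h),\qquad c_t=\frac{2(n-1)(n-2)}{(N-1)(N-2)}. \tag{4}$$

Both increments average to zero, which is the martingale property. Substituting the definition of $\tilde k_{ij}$ gives a second form, used in Supplement D:

$$w_j=\frac{2(n-1)}{N-1}(f_j-\bar f),\qquad f_j=\sum_{i\in A}k_{ij}-\frac q{N-2}\sum_{l\in R\setminus\{j\}}k_{jl}. \tag{5}$$

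∎

### B. Proofs of Lemmas 2 and 3 and Theorem 1

**Lemma 2.** If $\sigma=0$, take $\zeta=0$. Otherwise, maintain a set of support points that contains $x$, starting with the whole support. The path sits at the conditional $\nu$-mean of this set.

Split the set into two parts with different means. Run Brownian motion until it hits one of the two means, conditioned on hitting the mean of the part containing $x$. Keep that part and repeat until only $x$ remains. The splits are chosen in two phases.

- First, split off the atoms $z$ with $|z|>2\sigma$, one at a time in increasing order.
- Then repeatedly split the remaining set at the midpoint of its range.

If $x\sim\nu$, the conditional probability of each part equals the Brownian probability of hitting its mean first. Averaging over $x$ therefore removes the conditioning. The stopped path is bounded, so optional stopping applies to $B^2-v$ and $B^4-6B^2v+3v^2$. It gives $\mathsf E\zeta=\sigma^2$ and $\mathsf E\zeta^2\le2\mathsf E(x^2\zeta)$. The Cauchy–Schwarz inequality completes part 1.

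For part 2, consider a segment whose two targets are a distance $b'$ apart. Suppose that it starts at distance $b$ from the avoided target. Its distance from that target is a three-dimensional Bessel process, so its mean duration is $(b'^2-b^2)/3$. If the avoided part has conditional probability $p$, then $b=(1-p)b'$, and the mean duration is at most $2pb'^2/3$.

In the first phase, the set left after removing any atom has mass at least $3/4$. Its mean has absolute value at most

$$\tfrac43\int_{|z|>2\sigma}|z|\,d\nu\le\tfrac23\sigma.$$

So the split at $z$ has $0<b'\le4|z|/3$. If $z=x$, its mean duration is at most $x^2$. If $z\ne x$, then $p\le4\nu\{z\}/3$, and its mean duration is at most $(128/81)z^2\nu\{z\}$. These last terms sum to at most $128\sigma^2/81$.

In the second phase, the successive ranges are at most $4\sigma2^{-i}$, $i\ge0$. They contribute at most $64\sigma^2/9$. Since $128/81+64/9<9$, part 2 follows. ∎

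**Lemma 3.** Let $m_g=\mathsf E(w_J;g_J=g)$, so that $\sum_gm_g^+=\sum_gm_g^-=\mu$. With probability $1-\eta$, put $\xi'=g_J$. Otherwise, draw $\xi'$ from $(m_g^-/\mu)_g$ if $w_J>0$, and from $(m_g^+/\mu)_g$ if $w_J\le0$. If $\mu>0$, then

$$\mathsf E(w_J;\xi'=g)=(1-\eta)m_g-\eta\,\omega\,m_g/\mu=0.$$

If $\mu=0$, the same conclusion is immediate.

If $\sigma=0$, take $\xi=\xi'$. Otherwise, let $e_g=\mathsf E(w_J^2;\xi'=g)$. With probability $1-1/G$, put $\xi=\xi'$. With probability $1/G$, draw $\xi$ independently from $(e_g/\sigma^2)_g$. Then

$$\mathsf E(w_J;\xi=g)=0,\qquad \mathsf E(w_J^2;\xi=g)=e_g,\qquad \mathsf{pr}(\xi=g)\ge\frac{e_g}{G\sigma^2}.$$

The three assertions follow. ∎

**Theorem 1.** We generate the same experiment in the opposite order. Start with two independent Brownian motions and the fixed set of observed points. Suppose that positions $1,\dots,t-1$ have been filled. This determines the joint law of $(J,\xi)$ at step $t$. Proceed as follows.

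1. Run the unused part of the first Brownian motion up to the stopping time of Lemma 2 for the law of $\mathsf E(d_J\mid\xi)$. Call the increment $\hat d_t$.
2. Draw $\xi_t$ from its conditional law given $\hat d_t$.
3. Run the unused part of the second Brownian motion up to the stopping time for the law of $w_J$ given $\xi_t$. This law is centered by Lemma 3.
4. Draw $J$ from its conditional law given $\xi_t$ and the last increment, and place that point at position $t$.

By the strong Markov property and induction, the unused parts remain independent Brownian motions, independent of everything generated so far. Given the past, $J$ is uniform, and $\xi_t$ follows the rule of Lemma 3. Given also $(J,\xi_t)$, the two pieces of path are independent, with the laws prescribed in Section II-B.

The two experiments thus have the same law, with the final unused parts serving as the continuations. So $B_D$ and $B_W$ are independent Brownian motions.

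The numbers $u_t,v_t,\theta_j,\vartheta_j$ do not depend on the ordering. The covariances are $\sqrt{u_s/u_t}$ and $\sqrt{v_s/v_t}$, which proves part 1.

Each series in (2) is a sum of nonnegative continuous martingales that tend to zero. By Ville's inequality, the supremum over time of the tail of the series tends to zero in probability. Being monotone, it does so almost surely. The sum is therefore a continuous martingale that starts at one and tends to zero. By optional stopping, it reaches a level $x>1$ with probability exactly $1/x$. This proves part 2. ∎

### C. Proofs of Theorem 2, Corollary 1 and Remark 2

In the proof of Theorem 2, constants in $\lesssim$ may depend on $\epsilon$ and, for part 2, on the bounds in Condition 2. For $t\le n_1$, we have $N\asymp n$ and $c_t\asymp1$. Also $e^2\ge1/n$ and $\sum_j\rho_j^4\le e^2F^4$, because $\rho_j\le\|\tilde K\|_{\rm op}$.

Regard the points as fixed and $A$ as a uniform subset of size $q$. We use two classical facts.

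First, sampling without replacement is dominated in convex order by sampling with replacement [21]. This gives $\mathsf Eh_j^2\le\rho_j^2$ and $\mathsf Eh_j^4\le4\rho_j^4$.

Second, the Bernoulli–Laplace chain has spectral gap $n/\{q(n-q)\}$ [22]. Equivalently, for every function $X$,

$$\mathsf{var}\,X(A)\le\frac1{2n}\,\mathsf E\sum_{i\in A,\ l\notin A}\big\{X(A\setminus\{i\}\cup\{l\})-X(A)\big\}^2. \tag{6}$$

**Theorem 2, part 1.** Let $X=\sum_{j\in R}h_j^2$ and $z=\tilde K(h\mathbf 1_R)$. Swapping $i$ and $l$ changes $X$ by

$$2(z_l-z_i)+\sum_{j\in R}(\tilde k_{jl}-\tilde k_{ji})^2+(h_i+\tilde k_{il})^2-(h_l-\tilde k_{il})^2.$$

Since $\|z\|\le eF\|h\|$, inequality (6) gives

$$\mathsf{var}\,X\lesssim\mathsf E\|z\|^2+\sum_j\rho_j^4+\sum_j\mathsf Eh_j^4\lesssim e^2F^4.$$

Moreover, $\mathsf E\bar h^2=\mathsf EQ_{t-1}^2/N^2\lesssim F^2/n^2$. By (4), $\sigma_t^2=c_t^2(X/N-\bar h^2)$. Therefore

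$$\mathsf E|\sigma_t^2-\mathsf E\sigma_t^2|\lesssim\frac{eF^2}n,\qquad \mathsf Ew_t^4\lesssim\frac1n\sum_j\rho_j^4. \tag{7}$$

By Lemma 2, $V_t-\sum_{i\le t}\sigma_i^2$ is a martingale. Its second moment at $n_1$ is at most $4\sum_{t\le n_1}\mathsf Ew_t^4\lesssim e^2F^4$. Since $\sum_{i\le t}\mathsf E\sigma_i^2=v_t$, Doob's inequality and (7) give

$$\mathsf E\max_{t\le n_1}|V_t-v_t|\lesssim eF^2.$$

The process $B_W(F^2\,\cdot)/F$ is a standard Brownian motion, and $v_t\asymp F^2$ on $[n_0,n_1]$. Uniform continuity on compact intervals and (1) prove part 1.

**Theorem 2, part 2.** We first show that the signal is usually the true label. For one label $g$, let $Y=\sum_{j\in R,\,g_j=g}h_j$. The zero row sums give $\mathsf EY=0$. Put $z'=\tilde K\mathbf 1_{\{j\in R:\,g_j=g\}}$. A swap changes $Y$ by at most

$$|z_i'|+|z_l'|+|h_i|+|h_l|+2|\tilde k_{il}|.$$

So (6) gives $\mathsf EY^2\lesssim ne^2F^2$. By (4), the quantity $\mu$ of Lemma 3 satisfies $\mathsf E\mu\lesssim GeF/\sqrt n$ at every step $t\le n_1$.

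Fix $\epsilon'>0$. The following bounds are uniform over $\epsilon'n\le t\le n_1$.

- We have $\mathsf E\sigma_t^2=v_t-v_{t-1}\gtrsim\epsilon'F^2/n$. By (7), $\sigma_t^2$ exceeds half its mean with probability tending to one.
- By (7) and Condition 2, $\overline{w^4}=O_P(F^4/n^2)$.
- Hölder's inequality gives $2\omega\ge\sigma_t^3/(\overline{w^4})^{1/2}$.

Hence $\eta_t\le\mu/\omega=O_P(Ge)$. Since $\eta_t\le1$ and $\epsilon'$ is arbitrary,

$$\frac1n\sum_{t\le n_1}\mathsf E\eta_t\to0. \tag{8}$$

Let $x_g$ be the midpoint of interval $g$. For $1\le b\le\sqrt G$, let $\psi$ clip its argument to $[-b\varsigma,b\varsigma]$. Then $|\psi(a_j)-\psi(x_{g_j})|\le\varsigma/\sqrt G$. Write $a_{(t)}$ for the value placed at position $t$. Conditional expectation is the best predictor, so

$$\mathsf E(d_t-\hat d_t)^2\lesssim\mathsf E\{a_{(t)}-\psi(x_{\xi_t})\}^2\lesssim\varsigma^2\big\{b^{-2}+G^{-1}+b^2(\mathsf E\eta_t+G^{-1})\big\}.$$

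Sum over $t$ and use (8). Letting $n\to\infty$ and then $b\to\infty$ gives

$$\sum_{t\le n_1}\mathsf E(d_t-\hat d_t)^2=o(n\varsigma^2). \tag{9}$$

The $d_t-\hat d_t$ are martingale differences. Doob's inequality therefore gives $\max_{t\le n_1}|B_D(U_t)-L_t|=o_P(\sqrt n\,\varsigma)$.

It remains to control the clock $U_t$. Since $\mathsf E\hat d_t^4\le\mathsf Ed_t^4\lesssim\varsigma^4$, Lemma 2 and Doob's inequality show that

$$\max_{t\le n_1}\Big|U_t-\sum_{i\le t}\mathsf E(\hat d_i^2\mid\text{past})\Big|=O_P(\sqrt n\,\varsigma^2).$$

By (9), replacing $\hat d_i$ by $d_i$ changes these sums by $o_P(n\varsigma^2)$. Finally,

$$\mathsf E(d_i^2\mid\text{past})=\frac{n^2}{(N-1)^2}\big(\overline{a^2}-\bar a^2\big).$$

By Condition 2, this deviates from its mean by $O(\varsigma^2/\sqrt n)$ in $L^1$. Thus $\max_{t\le n_1}|U_t-u_t|=o_P(n\varsigma^2)$.

As $u_t\asymp n\varsigma^2$ on $[n_0,n_1]$, Brownian continuity gives $\max|Z_D^*-Z_D|\to0$. The maxima of $|Z_D^*|$ and $|Z_W^*|$ are bounded in probability, so part 2 follows. ∎

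**Corollary 1.** By Theorem 1, $\max_t\mathrm{GKCP}^*(t)$ converges in law to the squared supremum norm of a continuous planar Gaussian process on $[\epsilon,1-\epsilon]$. The limit has a continuous, strictly increasing distribution function on $(0,\infty)$, by Ehrhard's inequality [23].

By Theorem 2, the two statistics differ by $o_P(1)$, and both critical values converge to the same quantile. The probability of disagreement therefore tends to zero under the null. Contiguity is preserved by adjoining an independent random seed, so the conclusion transfers to the alternatives. ∎

**Remark 2.** Let $H_2^2=Ek_2^2$. Let $K_2$ have entries $k_2(y_i,y_j)$ off the diagonal and zeros on it. Its upper triangular entries are uncorrelated, and $\tilde K$ is its residual from an $n$-dimensional subspace. So $E\|K_2-\tilde K\|_{\rm F}^2=2nH_2^2$. With Chebyshev's inequality, this gives $F^2/(n^2H_2^2)\to1$.

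If $\lambda_j$ are the eigenvalues of $k_2$, then

$$E\,\mathrm{tr}\,K_2^4\le n^4\sum_j\lambda_j^4+3n^3Ek_2^4=o(n^4H_2^4).$$

This gives Condition 1. The fourth powers of the row norms of $K_2$ have expected sum at most $n^3Ek_2^4$, which bounds the first ratio in Condition 2.

Next, $a_i$ equals $k_1(y_i)$ minus its sample mean, plus a term with fourth moment $O(Ek_2^4/n^2)=o\{(Ek_1^2)^2\}$. This bounds the second ratio.

In the Gaussian example, the law of the kernel matrix is unchanged if we center the means and average over the direction of $\delta$. For independent uniform unit vectors $u,u'$, the averaged likelihood ratio has second moment

$$E\exp\{m\|\delta\|^2\langle u,u'\rangle\}\le\exp\{m^2\|\delta\|^4/(2d)\}.$$

This is bounded, which implies contiguity. ∎

### D. Proofs of Theorem 3 and Corollary 2

Constants in $\lesssim$ are now absolute. Put $r=n-\tau$ and note that $m\ge1$. Let

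$$\varepsilon=\frac{H^2}{m^2\Delta^4}+\frac{s^2+\Delta^2}{m\Delta^2}.$$

For $C\ge1$, condition (3) gives $\varepsilon\le2\beta/(CG\ell)$ and $m\ge C\ell$.

*Step 1: the clock.* Fix $t\le\tau$ and put $\gamma=r/N$. Translating all feature vectors by a common vector does not change $\tilde K$ or the $w_j$. We may therefore assume that their means sum to zero over $R$. The mean of $\phi_j=\phi(y_j)$ is then $b_j\delta$, where $b_j=\gamma$ for $j\le\tau$ and $b_j=\gamma-1$ for $j>\tau$. Both $b_t^2$ and the average of $b_j^2$ over $R$ are at most $\gamma$.

In (5), $f_j=\langle\phi_j,\Psi_j\rangle$, where

$$\Psi_j=\sum_{i\in A}\phi_i-\frac q{N-2}\sum_{l\in R\setminus\{j\}}\phi_l$$

is independent of $\phi_j$. Its mean is $q\{\gamma+b_j/(N-2)\}\delta$. Since $N\ge3$ and $r\ge2$, we have $1/(N-2)\le3\gamma/2$. Consequently,

$$E(\Psi_j\otimes\Psi_j)\preceq\frac{6qn}N\Sigma+7q^2\gamma^2\,\delta\otimes\delta,\qquad E(\phi_j\otimes\phi_j)\preceq\Sigma+b_j^2\,\delta\otimes\delta.$$

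The moment $Ef_j^2$ is the trace of the product of the two operators on the left. Apply these bounds for $j=t$ and on average over $j\in R$. By (5),

$$Ew_t^2+E\sigma_t^2\lesssim\frac{n^2}{N^2}\Big\{\frac{\tau n}N(H^2+\Delta^2s^2)+\frac{\tau^2r^2}{N^2}(\Delta^2s^2+\Delta^4)\Big\}.$$

For $p\ge2$,

$$\sum_{t\le\tau}N^{-p}\le r^{2-p}\int_r^nx^{-2}dx=\frac{\tau}{nr^{p-1}}.$$

Part 2 of Lemma 2 and the variance bound in Lemma 3 hold for each outcome, so they apply under the alternative. They give

$$EV_\tau\le\sum_{t\le\tau}E(w_t^2+9G\sigma_t^2)\lesssim G\tau^4\Big\{\frac{H^2+\Delta^2s^2}{m^2}+\frac{\Delta^2s^2+\Delta^4}m\Big\}\lesssim G\tau^4\Delta^4\varepsilon. \tag{10}$$

*Step 2: the statistic and the scale.* The statistic $\mathrm{MMD}_u^2(\tau)$ has mean $\Delta^2$. Its Hoeffding decomposition gives the variance

$$\frac{4\langle\delta,\Sigma_0\delta\rangle}\tau+\frac{4\langle\delta,\Sigma_1\delta\rangle}r+\frac{2\,\mathrm{tr}\,\Sigma_0^2}{\tau(\tau-1)}+\frac{2\,\mathrm{tr}\,\Sigma_1^2}{r(r-1)}+\frac{4\,\mathrm{tr}\,\Sigma_0\Sigma_1}{\tau r}\le4\Delta^4\varepsilon. \tag{11}$$

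Since U-centering is an orthogonal projection,

$$EF^2\le\sum_{i\ne j}E\langle\phi(y_i)-\mu_1,\phi(y_j)-\mu_1\rangle^2\le n^2(H^2+2\Delta^2s^2+\Delta^4)\le2n^2\tau^4\Delta^4\varepsilon. \tag{12}$$

Put $M_*=\tau^2\Delta^2/4$. Apply Chebyshev's inequality to (11), and Markov's inequality to (10) and (12). The event

$$M_\tau\ge M_*,\qquad V_\tau\le\frac{M_*^2}{8\ell},\qquad F\le nM_*$$

fails with probability $\lesssim G\ell\varepsilon$. This is at most $\beta$ when $C$ is large enough.

*Step 3: the crossing.* On this event, $F>0$ and $\theta_0M_\tau\ge n\ge2\ell$. The definition of $M_\tau$ also gives $M_\tau\le n^2F$, so $\theta_0M_\tau\le n^4$. There is therefore an integer $0\le j\le4\log_2n$ with $2\ell\le\theta_jM_\tau<4\ell$. By (1),

$$\theta_jB_W(V_\tau)-\tfrac12\theta_j^2V_\tau\ge2\ell-\frac{8\ell^2V_\tau}{M_\tau^2}\ge\ell.$$

Since $\pi_j\ge(4\log_2n+2)^{-2}$, we obtain $1/p_W\ge1/\alpha$.

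For $\bar p_W$, use Jensen's inequality and repeat the argument with $E(V_\tau\mid\text{data})$ in place of $V_\tau$. ∎

**Corollary 2.** The first assertion follows from Theorem 1 and a union bound.

For the second, choose $j$ with $(j+1)h<\tau\le(j+2)h$. The window $(jh,(j+3)h]$ contains no other change. It has at least $h$ observations on each side of $\tau$, so its effective size $m$ is at least $2h/3$. At level $\alpha/n$, we have $\ell\lesssim\log(n/\alpha)$. Now apply Theorem 3. ∎

### E. Proof of Theorem 4

Let $\Lambda=\log\log n$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $\Sigma_1$, with unit eigenvectors $\mathbf e_j$. Consider two coefficient sequences:

$$b_j=\frac{\sqrt\Lambda\,\lambda_j}{\|\Sigma_1\|_{\rm HS}}\quad\text{for all }j,\qquad\text{or}\qquad b_1=\frac\Lambda2,\quad b_j=0\ \text{ for } j>1.$$

Use the one with the larger value of $\sum_jb_j\lambda_j$. For either choice,

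$$\prod_j\cosh(xb_j)\le e^{\Lambda x/2},\qquad0\le x\le1. \tag{13}$$

Draw $\tau$ uniformly from the powers of four in $[\sqrt n,n/2]$. There are $I\asymp\log n$ of them. Draw independent uniform signs $\chi_j$.

In the Gaussian setting, let $F_0$ be the translate of $F_1$ by

$$\delta=\tau^{-1/2}\sum_j\chi_j\sqrt{b_j\lambda_j}\,\mathbf e_j.$$

In the bounded setting, the second coefficient sequence is the one used for large $n$. Take

$$\frac{dF_0}{dF_1}(y)=1+\chi_1\sqrt{\frac{b_1}{\tau\lambda_1}}\,\langle\mathbf e_1,\phi(y)-\mu_1\rangle.$$

This density lies in $[0,2]$ for large $n$, and it produces the same $\delta$.

In both settings, $\Sigma_0\preceq2\Sigma_1$ and $m\Delta^2\ge\frac12\sum_jb_j\lambda_j$. This is at least the separation in the statement.

Consider two draws $(\tau,\chi)$ and $(\tau',\chi')$, with $\tau=4^i$ and $\tau'=4^{i'}$, and put $x=2^{-|i-i'|}$. Under $F_1^{\otimes n}$, the product of their likelihood ratios has mean at most $\exp(x\sum_j\chi_j\chi_j'b_j)$.

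Average over the signs, and use (13) together with $e^{\Lambda x/2}-1\le xe^{\Lambda/2}$. The chi-square divergence of the mixture from the null is at most

$$\frac{e^{\Lambda/2}}{I^2}\sum_{i,i'}2^{-|i-i'|}\le\frac{3\sqrt{\log n}}I\to0.$$

The average power of any level-$\alpha$ test is therefore at most $\alpha+o(1)$, and so is its power at some alternative in the mixture. ∎
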